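# A short proof of the Adachi–Yum theorem on the Diederich–Fornæss and Steinness indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi and Yum compared the Diederich–Fornæss and Steinness indices of a pseudoconvex domain in a complex manifold with CR invariants of its boundary, and gave a condition under which they coincide. We give a short, self-contained proof of both results. The comparison follows, for both indices at once, from the first derivative of one smooth function. The equality follows from the fact that a semidefinite matrix plus a definite matrix of the same sign is definite.

## 1. The theorem

Let $\Omega$ be a relatively compact domain with $C^\infty$ boundary $M$ in a complex manifold $X$, and let $H=T^{1,0}M$. Defining functions $\rho$ are smooth and negative on $\Omega$. We assume that $M$ is pseudoconvex: $\partial\bar\partial\rho(L,\bar L)\ge0$ for $L\in H$. For a 1-form $\beta$ our convention is
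$$d\beta(Y,Z)=Y\beta(Z)-Z\beta(Y)-\beta([Y,Z]).\tag{1}$$

A *trivialization* is a nowhere vanishing, purely imaginary 1-form $\eta$ on $M$ that annihilates $H\oplus\bar H$. It is *positive* if its Levi form $-d\eta(L,\bar L')$ is positive semidefinite on $H$. The kernel $\mathcal N\subset H$ of the Levi form does not depend on $\eta$. Strict inequalities "on $\mathcal N$" refer to nonzero vectors.

Choose a purely imaginary vector field $T$ on $M$ with $\eta(T)=1$. The *D'Angelo $(1,0)$-form* $\omega_\eta$ equals $-d\eta(T,\cdot)$ on $H$ and vanishes on $\bar H\oplus\mathbb CT$. Put
$$K_\eta(L)=\bar\partial_b\omega_\eta(L,\bar L)=d\omega_\eta(L,\bar L),\qquad L\in\mathcal N.$$
This is the sign used in the computations and theorems of [2, §§3–5]. (The bracket formula displayed in §2 of the arXiv version of [2] is misprinted with the opposite sign.) Our proof will also show that $K_\eta$ is real, and that $\omega_\eta$ and $K_\eta$ are independent of $T$ on $\mathcal N$.

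For an exponent $\gamma\in(0,1)\cup(1,\infty)$, set
$$u_{\rho,\gamma}=\begin{cases}-(-\rho)^\gamma\ \text{ on }\Omega,&\gamma<1,\\ \rho^\gamma\ \text{ on }X\setminus\overline\Omega,&\gamma>1,\end{cases}
\qquad P_{\eta,\gamma}(L)=(1-\gamma)K_\eta(L)-\gamma|\omega_\eta(L)|^2.$$
Define four sets of exponents.

* $\Gamma_w(\Omega)$, resp. $\Gamma_s(\Omega)$, consists of those $\gamma$ for which some $u_{\rho,\gamma}$ is plurisubharmonic, resp. strictly plurisubharmonic, near $M$.
* $\Gamma_w(M)$, resp. $\Gamma_s(M)$, consists of those $\gamma$ for which $P_{\eta,\gamma}\ge0$, resp. $P_{\eta,\gamma}>0$, on $\mathcal N$ for some positive $\eta$.

Each set $\Gamma$ gives a Diederich–Fornæss index and a Steinness index,
$$DF=\sup\big(\Gamma\cap(0,1)\big),\qquad S=\inf\big(\Gamma\cap(1,\infty)\big),$$
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. These are the eight indices of [2]. Indeed, $P_{\eta,\gamma}/|1-\gamma|$ is the form $\bar\partial_b\omega_\eta-\frac{\gamma}{1-\gamma}\omega_\eta\wedge\bar\omega_\eta$ if $\gamma<1$, and the form $-\bar\partial_b\omega_\eta-\frac{\gamma}{\gamma-1}\omega_\eta\wedge\bar\omega_\eta$ if $\gamma>1$.

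**Theorem** (Adachi–Yum [2, Theorems 1 and 2]).

**(A)** *We have $\Gamma_s(M)\subset\Gamma_s(\Omega)\subset\Gamma_w(\Omega)\subset\Gamma_w(M)$. Hence*
$$0\le DF_s(M)\le DF_s(\Omega)\le DF_w(\Omega)\le DF_w(M)\le1,$$
$$1\le S_w(M)\le S_w(\Omega)\le S_s(\Omega)\le S_s(M)\le\infty.$$

**(B)** *Suppose that some positive trivialization $\eta_1$ satisfies either $K_{\eta_1}>0$ on $\mathcal N$ or $K_{\eta_1}<0$ on $\mathcal N$. Then $\Gamma_s(M)$ is dense in $\Gamma_w(M)$. Hence the four Diederich–Fornæss indices are equal, and so are the four Steinness indices.*

## 2. Earlier proofs and what is new

The Diederich–Fornæss index originates in [5]. For domains in $\mathbb C^n$, Liu [7] characterized it by an inequality on $\mathcal N$. Yum [9, 10] introduced the Steinness index and expressed both indices through D'Angelo forms.

Adachi and Yum [2] proved the theorem above. They first develop the properties of $\omega_\eta$, using a lemma of Boas and Straube [3]. They prove (A) in four lemmas, by computing the boundary asymptotics of the complex Hessian in a smooth family of normalized holomorphic charts. They prove (B) by weighted Cauchy–Schwarz estimates in four sign cases.

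The simplest later argument I know is that of Dall'Ara and Mongodi [4, §6] for the Diederich–Fornæss formula; see also its account and adaptation in [1, §2.3]. It eliminates the transverse direction by Sylvester's criterion and differentiates the resulting determinant in the normal direction. Harrington [6] treats the Diederich–Fornæss index for $C^2$ boundaries, using Hermitian geometry.

I keep from this work the idea of deciding positivity by one normal derivative at Levi-null vectors, which is used in [4, 7] and has its roots in Range [8]. Identity (4) below is not new either: equivalent computations appear in [4, §6].

The new contribution is a proof of the whole theorem with the following simplifications.

1. **One smooth function gives all of (A).** We rescale the transverse vector by $\rho/(\gamma-1)$, a variant of the usual logarithmic frame. Up to a positive factor, the full complex Hessian then extends smoothly across $M$. Its derivative (7) gives both nontrivial inclusions, for both indices. No Sylvester reduction, block asymptotics, or separate exterior argument is needed.
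2. **No preliminary theory of D'Angelo forms is used.** One application of Cartan's formula gives (4). It also replaces the Boas–Straube lemma and the separate proofs of independence of $T$.
3. **Part (B) needs no estimates or cases.** The boundary condition is a $2\times2$ matrix inequality that is affine in $1/\gamma$ and in the logarithm of the conformal factor of $\eta$. So (B) reduces to the standard perturbation by a strictly feasible point, familiar from convex optimization.

No result from the references is used below.

## 3. The derivative of the Levi form

Fix a defining function $\rho$ and put
$$h=\partial\bar\partial\rho=d\bar\partial\rho=-d\partial\rho.$$
The pullback $\eta_\rho$ of $\partial\rho$ to $M$ is a positive trivialization, with Levi form $h(L,\bar L')$. Every trivialization has the form $\pm e^f\eta_\rho=\pm\eta_{e^f\rho}$, where the sign is locally constant and $f$ is a real function, extended smoothly to $X$. Replacing $(\eta,T)$ by $(-\eta,-T)$ does not change $\omega_\eta$. So it suffices to consider $\eta=\eta_\rho$.

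Write $T=N-\bar N$ with $N$ of type $(1,0)$. Then $N\rho=\eta(T)=1$ on $M$. Extend $N$ and divide it by $N\rho$, so that $N\rho=\bar N\rho=1$ on a small neighborhood $U$ of $M$. On $U$ define the $(1,0)$-form
$$\omega=h(\,\cdot\,,\bar N).$$
For $L\in H$ we have $\omega_\eta(L)=h(N-\bar N,L)=\omega(L)$, and both forms vanish on $\bar H$. Thus on $M$ they differ by a multiple $g\eta$ of $\eta$. Since $d(g\eta)(L,\bar L)=-g\,h(L,\bar L)$ vanishes on $\mathcal N$,
$$\omega_\eta(L)=\omega(L),\qquad K_\eta(L)=d\omega(L,\bar L)\qquad(L\in\mathcal N).\tag{2}$$

Let $E=\ker\partial\rho\subset T^{1,0}U$, a vector bundle over $U$ with $E|_M=H$. We regard $\rho$ and $\ell(L)=h(L,\bar L)$ as smooth real functions on the total space of $E$. On the hypersurface $\{\rho=0\}$, pseudoconvexity gives $\ell\ge0$, with equality exactly on $\mathcal N$.

**Lemma.** *At each $L\in\mathcal N$,*
$$h(L,\cdot)=\omega(L)\,\bar\partial\rho,\qquad h(\cdot,\bar L)=\overline{\omega(L)}\,\partial\rho,\tag{3}$$
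$$d\ell=-\big(K_\eta(L)+|\omega(L)|^2\big)\,d\rho.\tag{4}$$

*Proof.* The two sides of the first identity in (3) are $(0,1)$-covectors that vanish on $\bar H$ and agree on $\bar N$. The second identity is its conjugate.

The restriction of $\ell$ to $\{\rho=0\}$ has a minimum at $L$, so $d\ell=c\,d\rho$ there for some real $c$. Extend $L$ to a local section of $E$. Then $c=\bar N\big(h(L,\bar L)\big)$ at the base point. Since $dh=0$, Cartan's formula gives $\mathcal L_{\bar N}h=d\big(h(\bar N,\cdot)\big)=-d\omega$. By (2) and (3),
$$\begin{aligned}
c&=-d\omega(L,\bar L)+h([\bar N,L],\bar L)+h(L,[\bar N,\bar L])\\
&=-K_\eta(L)+\overline{\omega(L)}\;\partial\rho([\bar N,L])+\omega(L)\;\bar\partial\rho([\bar N,\bar L]).
\end{aligned}$$
The forms $\partial\rho$ and $\bar\partial\rho$ take constant values on the fields $L,\bar L,\bar N$. So (1) gives
$$\partial\rho([\bar N,L])=h(\bar N,L)=-\omega(L),\qquad \bar\partial\rho([\bar N,\bar L])=-h(\bar N,\bar L)=0.$$
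Hence $c=-K_\eta(L)-|\omega(L)|^2$. ∎

Since $c$ is real, so is $K_\eta(L)$. Since $h$ and $\ell$ do not involve $T$, identities (3) and (4) show that $\omega_\eta(L)$ and $K_\eta(L)$ are independent of $T$.

## 4. Proof of (A)

Fix $\rho$ and $\gamma$, and write
$$u=u_{\rho,\gamma},\qquad P=P_{\eta_\rho,\gamma},\qquad r=\frac{\rho}{\gamma-1}.$$
For both $\gamma<1$ and $\gamma>1$, the side of $M$ on which $u$ is defined is $\{r>0\}$. There the chain rule gives, for $(1,0)$-vectors $V$,
$$\frac{\partial\bar\partial u(V,\bar V)}{\gamma|\rho|^{\gamma-1}}=h(V,\bar V)+\frac{|V\rho|^2}{r}.\tag{5}$$
At a point of $U$ with $r>0$, every $V$ is uniquely of the form $L+raN$ with $(L,a)\in E\times\mathbb C$. The right side of (5) then equals
$$F(L,a)=\ell(L)+r\big(|a+\omega(L)|^2-|\omega(L)|^2\big)+r^2|a|^2h(N,\bar N).\tag{6}$$

Formula (6) defines a smooth function on all of $E\times\mathbb C$. On $\{r=0\}$ we have $F=\ell\ge0$, with equality exactly on $\mathcal N\times\mathbb C$. At these zeros, (4) reads $d\ell=(1-\gamma)\big(K_\eta(L)+|\omega(L)|^2\big)\,dr$. Therefore
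$$dF=\big(P(L)+|a+\omega(L)|^2\big)\,dr\qquad\text{at every }(L,a)\in\mathcal N\times\mathbb C.\tag{7}$$

**The inclusion $\Gamma_w(\Omega)\subset\Gamma_w(M)$.** Suppose that $u$ is plurisubharmonic near $M$. Then $F\ge0$ for small $r>0$, so the coefficient of $dr$ in (7) is nonnegative. Taking $a=-\omega(L)$ gives $P(L)\ge0$.

**The inclusion $\Gamma_s(M)\subset\Gamma_s(\Omega)$.** Suppose that $P>0$ on $\mathcal N$. Then the coefficient in (7) is positive whenever $(L,a)\ne(0,0)$. Fix a Hermitian norm on the bundle $E\times\mathbb C$.

If $u$ is not strictly plurisubharmonic near $M$, there are unit vectors $\xi_j\in E\times\mathbb C$ with $r(\xi_j)>0$ and $F(\xi_j)\le0$, whose base points approach $M$. Since $M$ is compact, we may assume that they converge to a unit vector $\xi$ over $M$. Then $F(\xi)\le0$, so $\xi\in\mathcal N\times\mathbb C$.

Complete $r$ to real coordinates $(x,r)$ on a small box around $\xi$ in $E\times\mathbb C$. By (7), we may take the box so small that $\partial F/\partial r>0$ on it. Then $F(x,r)>F(x,0)\ge0$ for $r>0$. This contradicts $F(\xi_j)\le0$ for large $j$.

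The remaining inclusion $\Gamma_s(\Omega)\subset\Gamma_w(\Omega)$ is trivial. ∎

## 5. Proof of (B)

For a trivialization $\eta$ and a real number $\tau$, consider the Hermitian matrix
$$A(\eta,\tau)=\begin{pmatrix}\tau&\omega_\eta(L)\\[2pt] \overline{\omega_\eta(L)}&K_\eta(L)\end{pmatrix}$$
as a function on the compact set of unit vectors $L\in\mathcal N$. Then
$$P_{\eta,\gamma}=\gamma\,\det A\big(\eta,\tfrac1\gamma-1\big).\tag{8}$$
For $\tau\ne0$, the matrix $\tau A(\eta,\tau)$ has a positive diagonal entry. So it is positive semidefinite if $\det A\ge0$, and positive definite if $\det A>0$.

Let $\gamma_0\in\Gamma_w(M)$, and choose a positive $\eta_0$ with $P_{\eta_0,\gamma_0}\ge0$ on $\mathcal N$. Put $\tau_0=1/\gamma_0-1\ne0$. By hypothesis and compactness, $\det A(\eta_1,\tau_1)>0$ if $\tau_1\neq0$ has the sign of $K_{\eta_1}$ and $|\tau_1|$ is large. (This $\tau_1$ need not come from an exponent.) Thus
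$$\tau_0A(\eta_0,\tau_0)\ge0,\qquad \tau_1A(\eta_1,\tau_1)>0.\tag{9}$$

Write $\eta_1=\pm e^f\eta_0$. As in §3, we may drop the sign. For $t\in\mathbb R$ put
$$\eta_t=e^{tf}\eta_0,\qquad \tau_t=(1-t)\tau_0+t\tau_1,\qquad A_t=A(\eta_t,\tau_t).$$
Each $\eta_t$ is positive. If $\eta_0(T)=1$, we may use $e^{-tf}T$ for $\eta_t$. Then for all $L\in H$,
$$\omega_{\eta_t}(L)=-(d\eta_0+t\,df\wedge\eta_0)(T,L)=\omega_{\eta_0}(L)+t\,Lf,$$
while $\omega_{\eta_t}$ vanishes on $\bar H\oplus\mathbb CT$. So $\omega_{\eta_t}$ is affine in $t$, and hence so are $d\omega_{\eta_t}$ and $A_t$.

Now take $0<|t|<1$, with $t$ of the same sign as $\tau_0/\tau_1$. By (9),
$$\tau_0A_t=(1-t)\,\tau_0A_0+\frac{t\tau_0}{\tau_1}\,\tau_1A_1>0,$$
so $\det A_t>0$. By (8), the number $\gamma_t=1/(1+\tau_t)$ belongs to $\Gamma_s(M)$ for all sufficiently small such $t$. Since $\gamma_t\to\gamma_0$ as $t\to0$, the set $\Gamma_s(M)$ is dense in $\Gamma_w(M)$.

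It follows that $DF_w(M)\le DF_s(M)$ and $S_s(M)\le S_w(M)$. Together with (A), this gives all the equalities. ∎
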